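# Escaping Fatou components whose boundary is the whole Julia set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct transcendental entire functions with infinitely many Fatou components, each of which is mapped univalently and has the whole Julia set as its boundary. In one example all the Fatou components are escaping wandering domains. In another they are an invariant hyperbolic Baker domain and its preimages. These functions have no buried Julia points, although none of their iterates has a completely invariant Fatou component. Hence the analogue of Makienko's conjecture fails for entire functions, even for those without wandering domains.

## 1. Introduction

Let $f$ be a rational map of degree at least two or a transcendental entire function. The *Fatou set* $F(f)$ is the largest open set on which the iterates $f^n$ form a normal family. Its components are the *Fatou components*, and its complement is the *Julia set* $J(f)$; see [Ber93, Mil06] for background. If a Fatou component $U$ is *completely invariant*, that is, $f^{-1}(U)=U$, then $\partial U=J(f)$. For rational maps, this is expected to be essentially the only way in which one component can be bounded by the whole Julia set.

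**Makienko's conjecture** (see [Ere]). *If $f$ is rational and $U$ is a Fatou component with $\partial U=J(f)$, then $U$ is completely invariant under $f^2$.*

The conjecture goes back to [EL90]. It is often phrased in terms of *buried points*, which are the points of $J(f)$ that lie on the boundary of no Fatou component: if there are none, then $f^2$ should have a completely invariant component. In this form it was proved by Qiao [Qia97] when $J(f)$ is disconnected or locally connected, and by Curry, Mayer, Meddaugh and Rogers [CMMR09] whenever $J(f)$ is not an indecomposable continuum. The transcendental version is studied in [BD00, NZC06] and surveyed in [DF08]. In particular, Ng, Zheng and Choi [NZC06] proved it for meromorphic functions with finitely many singular values and a locally connected Julia set.

Transcendental functions have two kinds of Fatou components that rational maps lack. A *wandering domain* is a component that is not eventually periodic, and it is *escaping* if $f^n\to\infty$ on it. A *Baker domain* is a periodic component on which $f^n\to\infty$. An invariant Baker domain $U$ is *hyperbolic* if the space of orbits $U/f$ is an annulus of finite modulus [FH06].

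Since the work of Eremenko and Lyubich [EL87], approximation theory has been a main source of such components. Martí-Pete [Mar18] used it to obtain both kinds, with prescribed itineraries, for self-maps of the punctured plane, and Boc Thaler [Boc21] used it to prescribe the shape of a wandering domain. The result closest to ours is due to Martí-Pete, Rempe and Waterman [MRW25], who constructed infinitely many wandering domains with a common boundary. That boundary is a *Lakes of Wada continuum*, meaning the common boundary of at least three disjoint domains. It is bounded, and so it is only a small part of the Julia set.

We show that the common boundary can be the whole Julia set, and that it can be shared by all the Fatou components.

**Theorem 1.1.** *There is a transcendental entire function $f$ whose Fatou set is the grand orbit of one escaping wandering domain, and such that, for every Fatou component $U$, the map $f|_U$ is univalent and $\partial U=J(f)$.*

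The same can happen when there are no wandering domains.

**Theorem 1.2.** *There is a transcendental entire function $f$ whose Fatou set consists of an invariant hyperbolic Baker domain and its iterated preimages, and such that, for every Fatou component $U$, the map $f|_U$ is univalent and $\partial U=J(f)$.*

**Corollary 1.3.** *The functions in Theorems 1.1 and 1.2 have no buried points, and none of their iterates has a completely invariant Fatou component. The set $J(f)\cup\{\infty\}$ is a continuum with infinitely many complementary domains, and it is the boundary of each of them.*

Eremenko [Ere] observes that a counterexample to Makienko's conjecture must have a smaller degree on an invariant domain than on its boundary. In Theorem 1.2 these degrees are one and infinity. That theorem also gives a negative answer to [MRW25, Question 1.17], which asks whether every component of $\mathbb C\setminus\overline U$ meets $J(f)$ when $U$ is an invariant Fatou component.

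In both theorems, every repelling periodic point lies on the boundary of every Fatou component. By contrast, almost every boundary point of an escaping wandering domain or a univalent Baker domain escapes, in the sense of harmonic measure [RS11, RS18].

*Remark 1.4.* Our construction uses polynomials of unbounded degree and says nothing about the conjecture for rational maps. We also leave open whether there are similar examples with attracting basins, parabolic basins or Siegel discs, or among the self-maps of the punctured plane considered in [Mar18].

We obtain $f$ as a limit of *models*, which are maps of Jordan domains with an attracting fixed point on the boundary. The orbits tending to this point are parametrised by an annulus. A marked part of the annulus determines the *lakes*, which become the Fatou components, and the rest determines the *sea*. When the sea contains all the critical values, a canal can be dug from any lake to any part of the sea by lifting an isotopy of the annulus. We then move the fixed point far away and enlarge the model, keeping track of every new critical value.

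Successive canals are the idea of Wada's classical construction; see [MRW25]. Lifting deformations from a space of orbits is a standard tool [GK90, MS98, FH06]. Polynomial approximation with control of critical values was developed in [BL24]; the version needed here is different and is proved directly.

**Structure of the paper.** Section 2 contains two lemmas from function theory. Models are introduced in Section 3, and Section 4 gives the inductive step. In Section 5 we pass to the limit and prove Theorems 1.1 and 1.2 and Corollary 1.3.

**Notation.** We write $\mathbb D(z,r)$ for an open disc, $\mathbb D_r:=\mathbb D(0,r)$, $\mathbb D:=\mathbb D_1$, $\mathbb H$ for the upper half-plane and $\mathbb D^+:=\mathbb D\cap\mathbb H$. Jordan domains are bounded, and conformal maps between them are extended to their closures. The interior of an arc is the arc without its endpoints.

## 2. Preliminaries on conformal maps and approximation

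Let $X$ be a Jordan domain and let $b_1,\dots,b_r\in\partial X$ be distinct. We say that Jordan domains $X_n\supset X$ are obtained from $X$ by *adding lobes* at these points if $X_n\setminus X$ is the disjoint union of

- open arcs of $\partial X$ around $b_1,\dots,b_r$, the *necks*, whose diameters tend to zero as $n\to\infty$, and
- $r$ Jordan domains, the *lobes*, one attached along each neck.

The lobes themselves need not be small.

**Lemma 2.1.** *In this situation, let $\chi:X\to\mathbb D$ and $\chi_n:X_n\to\mathbb D$ be conformal maps that vanish at a point $z_0\in X$ and whose derivatives there have the same argument. Then $\chi_n\to\chi$ uniformly on $\overline X$, and the image under $\chi_n$ of the lobe at $b_i$ shrinks to $\chi(b_i)$.*

*Proof.* The convergence is locally uniform by the kernel theorem [Pom92, Theorem 1.8]. Beurling's projection theorem (see [GM05]) gives the standard estimate $\operatorname{diam}\chi_n(\gamma)\le C(\operatorname{diam}\gamma)^{1/2}$ for curves $\gamma\subset X_n$, with $C$ independent of $n$. As $X$ is uniformly locally connected, the maps $\chi_n$ are equicontinuous on $X$, so they converge uniformly. The image of each neck is a small crosscut that separates the image of its lobe from $0$. ∎

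We use Hilbert's lemniscate theorem in the following form [Ran95, Theorem 5.5.8 and its proof]. If $C$ is a closed Jordan disc and $G_0\supset C$ is open, then there is a polynomial $q$, with all its zeros in $C$, such that $|q|<1$ on $C$ and $|q|>1$ outside $G_0$.

**Lemma 2.2.** *Let $G_0\subset\mathbb D$ be a Jordan domain, symmetric about $\mathbb R$, with $G_0\cap\mathbb R=(-1,1)$. Let $g$ be continuous on $\overline{G_0}$ and holomorphic in $G_0$, with finitely many critical points. Assume that $g$ is real and $g'>0$ on $(-1,1)$. Let $X$ be a compact set disjoint from $g(\partial G_0\cap\overline{\mathbb H})$, let $M>\max|g|$, and let $U\subset\mathbb H$ be a disc centred on $\partial G_0$. Then there are real polynomials $P_n$, converging to $g$ locally uniformly on $G_0$, such that:*

(a) *$P_n'>0$ on $\mathbb R$, and $|P_n|>M$ outside $\mathbb D$;*

(b) *the critical points of $P_n$ are simple, and their images are distinct and lie in $\mathbb D_M$;*

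(c) *each critical value of $P_n|_{\mathbb H}$ lies either outside $X$ or within $1/n$ of a critical value of $g|_{G_0\cap\mathbb H}$;*

(d) *$P_n(U)\supset X$.*

*Proof.* Take a large symmetric closed Jordan disc $C\subset G_0$. We may assume that $C$ meets $U$, that it contains $0$ and the critical points of $g$, and that $g((G_0\setminus C)\cap\overline{\mathbb H})$ is disjoint from $X$.

With $q$ as above, put $Q(z):=q(z)\overline{q(\bar z)}$. Every component of $\{|Q|<1\}$ contains a zero of $Q$, so this set is connected. By the Riemann–Hurwitz formula it contains all the critical points of $Q$. Choose $\eta>0$ so that $\{|Q|<1-\eta\}$ contains $C$ and these critical points, and $\{|Q|\le1+\eta\}\subset G_0$. Put $A:=\{1-\eta\le|Q|\le1+\eta\}$.

By Runge's theorem, choose a real polynomial $p$ close to $g$ near $\{|Q|\le1+\eta\}$. We may assume that $p'>0$ at the real points of this set, and that $p(A\cap\overline{\mathbb H})\cap X=\emptyset$. For large $m$, consider
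$$
p_m:=p+zQ^{2m},\qquad p_m'=p'+Q^{2m}\Bigl(1+2m\frac{zQ'}{Q}\Bigr).
$$
On $\{|Q|\le1-\eta\}$ we have $p_m\to p$ and $p_m'\to p'$ uniformly. On $\{|Q|\ge1-\eta\}$ the function $zQ'/Q$ is bounded away from zero. It is positive at the real points of this set, because these form two rays along which it tends to $\deg Q$. On $\{|Q|\ge1+\eta\}$ the terms containing $Q^{2m}$ dominate uniformly in both $p_m$ and $p_m'$. Hence $p_m$ satisfies (a) and has no critical points where $|Q|\ge1+\eta$.

At a critical point of $p_m$ in $A$ we have $Q^{2m}=O(1/m)$, and so $p_m=p+O(1/m)$. The remaining critical points are close to those of $g$. Thus all the critical values lie in $\mathbb D_M$, and (c) holds, when the approximations are good enough.

The disc $U$ contains a point $\zeta$ with $|Q(\zeta)|=1$. Take a disc $U'\subset U$ around $\zeta$ on which $p$ stays away from $X$. Suppose that, for infinitely many $m$, the polynomial $p_m$ omits a value $w_m\in X$ in $U'$. Then the functions $m^{-1}\log|p_m-w_m|$ are harmonic and uniformly bounded above in $U'$. They tend to $2\log^+|Q|$ wherever $|Q|\ne1$. By Harnack's theorem, $\log^+|Q|$ is harmonic in $U'$, which is false. So (d) holds for large $m$.

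All these properties survive small real perturbations of the coefficients of $p_m$, and a generic perturbation gives (b). Finally, let $C$ exhaust $G_0$. ∎

## 3. Models and their lakes

**Definition 3.1 (Model).** A *model* is a map $f=P\circ\varphi:\overline K\to\mathbb C$, where $\varphi:K\to G$ is a conformal map between Jordan domains and $P$ is a polynomial, with the following properties.

- (M1) $f(\partial K)\cap K=\emptyset$.
- (M2) There is a fixed point $a\in\partial K$ with $P'(\varphi(a))\ne0$. There are also $\lambda\in(0,1)$ and a homeomorphism $\kappa$ from a neighbourhood of $a$ in $\overline K$ onto a neighbourhood of $0$ in $\overline{\mathbb H}$, conformal in the interior, such that $\kappa\circ f=\lambda\kappa$ near $a$.

By (M1), the map $f:f^{-1}(K)\to K$ is proper. Critical values of $f$ always mean those of $f|_K$. The *positive side* of $a$ in $\partial K$ is the side on which $\kappa>0$.

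The *basin* $B$ is the open set of points whose orbits stay in $K$ and tend to $a$. The functional equation extends $\kappa$ to a holomorphic map $B\to\mathbb H$. Define
$$
\Pi:B\to\mathbb A:=(\mathbb R/\mathbb Z)\times(0,1),\qquad 
\Pi:=\Bigl(\frac{\log|\kappa|}{\log\lambda},\frac{\arg\kappa}{\pi}\Bigr).
$$
Then $\Pi\circ f=\Pi$, and we regard $\mathbb H$ as the universal cover of $\mathbb A$. Let $Z\subset\mathbb A$ be the image under $\Pi$ of the finitely many critical values in $B$.

A *marking* is a closed set $T\subset\mathbb A$ of one of two types:

- *disc type*: $T$ is a closed Jordan disc;
- *annulus type*: $T$ is the closed region between an essential Jordan curve and the circle $(\mathbb R/\mathbb Z)\times\{1\}$.

In both cases $W:=\mathbb A\setminus T$ contains a collar of the circle $(\mathbb R/\mathbb Z)\times\{0\}$, and the preimage of $W$ in $\mathbb H$ is connected. The components of $\Lambda:=\Pi^{-1}(\operatorname{int}T)$ are the *lakes*.

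**Lemma 3.2.** *Let $f$ be a model and $T$ a marking.*

(a) *The map $\Pi$ is a covering over $\mathbb A\setminus Z$.*

(b) *Exactly one component $V$ of $\Pi^{-1}(W)$ meets its image under $f$. We have $f(V)\subset V$, and every orbit in $\Pi^{-1}(W)$ enters $V$.*

(c) *Any two points of $\Lambda$ have iterates in a common lake. For annulus type, some lake is mapped into itself. For disc type, no lake contains both $z$ and $f^p(z)$ with $p\ge1$.*

(d) *If $T\cap Z=\emptyset$, then $\kappa$ and $f$ are injective on each lake.*

*Proof.* Let $O\subset\mathbb A\setminus Z$ be a small disc. In the chart of (M2), it lifts to discs $O_j$ near $a$ with $f(O_j)=O_{j+1}$, and $\Pi^{-1}(O)=\bigcup_{n,j}f^{-n}(O_j)$. The map $f^n:f^{-n}(O_j)\to O_j$ is proper and has no critical points. So $\Pi$ maps each component of $f^{-n}(O_j)$ homeomorphically onto $O$, and two such components coincide if they meet. This proves (a).

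Given $z,z'\in\Pi^{-1}(W)$, join $\kappa(z)$ to $\kappa(z')$ by a path over $W$. Multiplying the path by $\lambda^n$ and using the chart, we see that $f^n(z)$ and $f^n(z')$ lie in one component of $\Pi^{-1}(W)$ for large $n$. Taking first $z'=f(z)$, and then $z'$ arbitrary, gives (b).

The preimage of $\operatorname{int}T$ in $\mathbb H$ is a single simply connected domain for annulus type. For disc type it is a family of disjoint discs $\lambda^j\widetilde T$, $j\in\mathbb Z$. The same argument now gives (c). If $T\cap Z=\emptyset$, then by (a) each lake is a covering space of one of these simply connected domains, which gives (d). ∎

We call $V$ the *sea*. A *marked model* is a model with a marking such that every critical value lies either in the sea or outside $\overline K$. In particular, $T\cap Z=\emptyset$.

**Lemma 3.3.** *Let $f$ be a marked model, let $Z'\subset W$ be a finite set containing $Z$, and let $x,y\in V\setminus\Pi^{-1}(Z')$. Then there are homeomorphisms $h$ of $\mathbb A$ and $H$ of $B$ with*
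$$
\Pi\circ H=h\circ\Pi,\qquad H\circ f=f\circ H,\qquad H(x)=y.
$$
*Moreover, $h$ is the identity outside a compact subset of $W\setminus Z'$, and $H$ is the identity outside the preimage of that set.*

*Proof.* The set $\Pi^{-1}(Z')$ is discrete in $B$, so a smooth path $\gamma$ in $V\setminus\Pi^{-1}(Z')$ joins $x$ to $y$. Choose an isotopy $h_t$, compactly supported in $W\setminus Z'$, with $h_0=\mathrm{id}$ and $h_t(\Pi(x))=\Pi(\gamma(t))$. By Lemma 3.2(a), it lifts to an isotopy $H_t$ with $H_0=\mathrm{id}$. Uniqueness of lifts gives $H_t(x)=\gamma(t)$ and $H_t\circ f=f\circ H_t$. Take $t=1$. ∎

For models $f_n$ and $f$, we write $f_n\to f$ if the following conditions hold after each $\kappa_n$ is multiplied by a suitable positive constant.

- (C1) We have $\lambda_n\to\lambda$, $f_n\to f$ locally uniformly on $K$, and $\kappa_n\to\kappa$ locally uniformly on $B$. In particular, compact subsets of $K$ and $B$ eventually lie in $K_n$ and $B_n$, respectively.
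- (C2) For $z\in B$ and $\varepsilon>0$ there is $j_0$ such that $\operatorname{Im}f_n^j(z)<\operatorname{Im}a+\varepsilon$ for all $j\ge j_0$ and all large $n$.

For example, suppose that all the domains coincide with one half-plane near $a$, and that $a_n\to a$. If the maps converge locally uniformly on $K$ and, after reflection, near $a$, then $f_n\to f$. This is because the Koenigs function of an attracting fixed point depends continuously on the map.

By a *stable property* of a marked model we mean a statement of one of four forms.

- (S1) A given compact set lies in $K$, and $|f-g|<\varepsilon$ on it, for a given continuous function $g$ and a given $\varepsilon>0$.
- (S2) A given compact set lies in $\Lambda$.
- (S3) A given point $z$ lies in $\Lambda$ and $\sup_{j\ge j_1}\operatorname{Im}f^j(z)<c$, for given $j_1$ and $c$.
- (S4) $\lambda<1/2$.

Suppose that $f_n\to f$, and give $f_n$ the marking of $f$. Then each stable property of $f$ holds for $f_n$ when $n$ is large. Also, each compact subset of $V$ lies in $V_n$ for large $n$. To see this, enlarge it to a connected compact subset of $V$ whose interior contains some point and its image, and use Lemma 3.2(b).

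Next we show that adding lobes is a small perturbation, and that lobes on the positive side end up in the sea.

**Lemma 3.4.** *Let $f=P\circ\varphi$ be a model with a marking. Let $\alpha\subset\partial K$ be a closed arc with $f(\alpha)\subset\operatorname{int}\alpha$, all of whose points tend to $a$ under iteration. Suppose that $P$ maps a neighbourhood $O$ of $\varphi(\alpha)$ in $\overline G$ homeomorphically onto a neighbourhood of $f(\alpha)$ in $\overline K$. Let $K_n$ and $G_n$ be obtained from $K$ and $G$ by adding lobes, in such a way that:*

(i) *$P(\partial G_n)\cap K_n=\emptyset$;*

(ii) *$P$ maps the closed lobes of $G_n$ at points of $\varphi(\alpha)$ homeomorphically onto the closed lobes of $K_n$ at points of $f(\alpha)$, taking necks to necks;*

(iii) *a lobe at $a$, if there is one, lies in $\{\operatorname{Im}z<\operatorname{Im}a+o(1)\}$.*

*If there is a lobe at $a$, let $a_n\in\partial K_n$ be any point on its boundary; otherwise let $a_n=a$. Then there are conformal maps $\varphi_n:K_n\to G_n$ such that, for large $n$, the maps $f_n=P\circ\varphi_n$ are models with fixed point $a_n$, and $f_n\to f$. Moreover, a lobe of $K_n$ at a point $b\in\operatorname{int}\alpha$ on the positive side of $a$ lies in $V_n$ for large $n$.*

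*Proof.* Shrink $O$ so that the only lobes based in the closures of $O$ and $P(O)$ are those in (ii). Let $\chi,\chi_n$ be Riemann maps of $K,K_n$ as in Lemma 2.1. Let $\psi=\chi\circ\varphi^{-1}$ and $\psi_n$ be corresponding Riemann maps of $G$ and $G_n$. Let $a_n'\in\partial G_n$ be the preimage of $a_n$ in $O$ or its lobes.

By Lemma 2.1, the rotations $\rho_n$ with $\rho_n(\chi_n(a_n))=\psi_n(a_n')$ tend to the identity. Put $\varphi_n:=\psi_n^{-1}\circ\rho_n\circ\chi_n$. Then $f_n(a_n)=a_n$, condition (M1) holds by (i), and $f_n$ converges to $f$ locally uniformly on $K$.

Consider $g_n:=\chi_n\circ f_n\circ\chi_n^{-1}$ and $g:=\chi\circ f\circ\chi^{-1}$. Let $N$ be a small connected neighbourhood of $\chi(\alpha)$, symmetric in $\partial\mathbb D$. By Lemma 2.1, for large $n$ the set $\psi_n^{-1}(\rho_n(N\cap\overline{\mathbb D}))$ lies in the union of $O$ and its closed lobes. By (ii), $g_n$ therefore maps $N\cap\mathbb D$ injectively into $\mathbb D$, and $N\cap\partial\mathbb D$ into $\partial\mathbb D$. So $g_n$ extends by reflection to a univalent map on $N$. These maps converge to $g$ on $N\cap\mathbb D$ and, being univalent, they converge locally uniformly on $N$.

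The point $\chi(a)$ is a fixed point of $g$ with multiplier $\lambda$, and it attracts the forward invariant arc $\chi(\alpha)$. Hence the multipliers of $g_n$ at $\chi_n(a_n)$ converge to $\lambda$, and the Koenigs functions of $g_n$ converge to $\kappa\circ\chi^{-1}$ near $\chi(\alpha)$. They can be taken real on the unit circle. Composing them with $\chi_n$ gives (M2), and the functional equation gives (C1).

A small disc around $\chi(a)$ is mapped into itself by $g_n$ for large $n$. Its preimage under $\chi_n$ lies in the union of a small neighbourhood of $a$ and the lobe at $a$. Together with (iii), this gives (C2).

Finally, $\kappa\circ\chi^{-1}$ is positive on the subarc of $\chi(\alpha)$ from $\chi(f(b))$ to $\chi(b)$. On a small fixed neighbourhood of this subarc in $\mathbb D$, the function $\arg(\kappa_n\circ\chi_n^{-1})$ is therefore uniformly small for large $n$. The preimage of this neighbourhood under $\chi_n$ is a connected subset of $\Pi_n^{-1}(W)$ that meets its image under $f_n$. So it lies in $V_n$, and it contains the lobe at $b$. ∎

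Each round of the induction begins and ends with a model of the following kind.

**Definition 3.5 (Standard model).** A marked model is *standard* if $G=\mathbb D^+$ and there are a line $\ell=\{\operatorname{Im}z=-R\}$ and a disc $\Omega=\mathbb D(-iR,M)$, with $R\ge2$ and $M>2R$, such that:

(a) $P+iR$ is a real polynomial, $P'>0$ on $\mathbb R$, and the critical points of $P$ are simple and have distinct images;

(b) $\Omega$ contains $\overline K$ and the critical values of $P$, and $P^{-1}(\overline\Omega)\subset\mathbb D$;

(c) $K$ lies above $\ell$, the set $I:=\overline K\cap\ell$ is a segment containing $a$, and $f$ maps $I$ into the interior of a closed segment $I_1\subset\operatorname{int}I$ on which $0<f'<1$.

We write $\Omega^+$ and $\Omega^-$ for the parts of $\Omega$ above and below $\ell$. Conditions (a)–(c) imply that $f(\partial K)\cap\Omega^+=\emptyset$. In particular they imply (M1), and they imply (M2) by reflection and Koenigs' theorem. No critical value lies on $\ell$, because conjugate critical points have distinct images.

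**Example 3.6.** Let $P_0(z)=(cz)^3+3cz$, with $c>0$ so large that $P_0^{-1}(\overline{\mathbb D}_5)\subset\mathbb D$. Its critical values are $\pm2i$. Let $\varphi$ be a high iterate of a conformal automorphism of $\mathbb D^+$ with attracting fixed point $0$ and repelling fixed point $i$. Conjugating $P_0\circ\varphi$ by $z\mapsto z-2i$ gives a model with $R=2$, $M=5$ and $\lambda<1/2$. It is standard for every marking, and it has a critical point.

**Lemma 3.7.** *Let $f$ be a standard model and let $\Delta\subset K$ be a disc not contained in $\Lambda$. Then either $\Delta$ meets $\Pi^{-1}(W)$, or there are $y\in\Delta$ and $N\ge1$ with $f^j(y)\in K$ for $j<N$ and $f^N(y)\notin\overline K$.*

*Proof.* Suppose that the second alternative fails. Since $f$ is open and $\operatorname{int}\overline K=K$, all the iterates map $\Delta$ into $K$. Their derivatives at any point of $\Delta$ are therefore bounded. Since $\Pi$ is open, it suffices to show that $\Delta\subset B$.

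Suppose that $z\in\Delta\setminus B$, and let $X$ be the closure of its orbit. The basin contains all points of $K$ close to $I$. So $X$ is a forward invariant compact subset of $\overline K\cap\Omega^+$, disjoint from $B$.

Let $\Omega_0$ be $\Omega^+$ with the critical values removed, together with the orbits of those that lie in $B$. Then $\Omega_0$ is a domain, $X\subset f^{-1}(\Omega_0)\subsetneq\Omega_0$, and $f:f^{-1}(\Omega_0)\to\Omega_0$ is a covering. Hence $f$ expands the hyperbolic metric of $\Omega_0$ uniformly on $X$. Thus $(f^n)'(z)\to\infty$, a contradiction. ∎

## 4. Construction of larger models

We say that a disc $\Delta$ *covers* a compact set $X$ under a model $f$ if, for some $N$,
$$
X\subset f^N\bigl(\{z\in\Delta: z,f(z),\dots,f^{N-1}(z)\in K\}\bigr).
$$
By Hurwitz's theorem and compactness, this persists under small locally uniform perturbations of $f$.

**Proposition 4.1.** *Let $f$ be a standard model, and fix finitely many of its stable properties. Then there is a standard model $\tilde f$, with a marking of the same type, that has these properties and satisfies $\tilde R\ge R+1$ and $\overline{\mathbb D}_{R-1}\subset\tilde K$. In addition, we can arrange either one of the following.*

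(a) *The closure of $\tilde K$ lies in $\Omega$, and $\tilde\Omega$ contains a prescribed compact set.*

(b) *For a given point $x\in\Lambda$ and a given disc $\Delta\not\subset\Lambda$ with $\overline\Delta\subset K$, some lake of $\tilde f$ contains $x$ and meets $\Delta$, and $\Delta$ covers $\overline{\mathbb D}_{R-1}$ under $\tilde f$.*

*Proof.* We modify $f$ in six steps, calling the result of each step $f$ again. For (a), omit Steps 2 and 3 and everything concerning $\Delta$.

For (b), add "$x\in\Lambda$" and "$\overline\Delta\subset K$" to the fixed properties, and apply Lemma 3.7. In its second alternative, we can move $y$ slightly so that $y_*:=f^N(y)$ is not a critical value of $P$ and does not lie on $\ell\cup\partial\Omega$. If $y_*\notin\overline\Omega$, we first apply (a), keeping the finite orbit of $y$ almost unchanged. The exit point then lies in the new disc $\tilde\Omega$ and outside the closure of $\tilde K$. So, after moving $y$ again if necessary, we may assume in the second alternative that $y_*\in\Omega$.

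The polynomial $P$, the disc $\Omega$ and the line $\ell$ remain fixed until Step 6. Along with $f$ we modify a Jordan domain $D$, which initially equals $\Omega^+$, and we maintain the following conditions:
$$
\begin{gathered}
K\cup\overline{\mathbb D}_{R-1}\subset D\subset\Omega,\qquad D=K\text{ near }a,\\
f(\partial K)\cap D=\emptyset,\qquad f\text{ is injective on }\partial K\cap f^{-1}(\Omega).
\end{gathered}\tag{4.1}
$$

**Step 1: bringing all critical values into the sea.** Let $Y\subset\Omega\setminus(\overline K\cup\ell)$ consist of the critical values of $f$ outside $\overline K$, together with $y_*$ if it is defined. By Definition 3.5(a), no point of $Y$ is the image of a critical point of $P$ in the lower half-plane.

Extend $I$ slightly on the positive side to an arc $\alpha\subset\partial K$ with $f(\alpha)\subset\operatorname{int}I$. Choose points $b_0\in\operatorname{int}\alpha\setminus I$ and $b_1\in\operatorname{int}f(\alpha)$ on the positive side of $a$. By thickening arcs through the points of $Y$, we obtain two sequences of lobes for $K$:

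- lobes at $b_0$ that contain $Y\cap\Omega^+$, lie in the Jordan domain $\Omega^+\setminus\overline K$, and have closure in $\Omega^+$;
- lobes $L_n\subset\Omega^-$ at $b_1$ that contain $Y\cap\Omega^-$.

We choose $L_n$ so that $\overline{L_n}$ lies in $\Omega$, meets $\ell$ only along its closed neck, and avoids the images of the critical points in the lower half-plane.

Since $P(\mathbb R)=\ell$, the branch of $P^{-1}$ that is real on the neck maps $L_n$ conformally onto a lobe $L_n'$ in the lower half of $\mathbb D$. Add both lobes to $K$, add $L_n$ to $D$, and add $L_n'$ to $G$. By Lemma 3.4 we obtain models $f_n\to f$, which satisfy (4.1) and have the same critical values as $f$. For large $n$, the sea of $f_n$ contains $Y$ and all these critical values. Fix such an $n$, and write $L=L_n$.

We claim that now
$$
V=\Pi^{-1}(W).\tag{4.2}
$$
Let $\deg P=2d-1$. Then $P$ has $d-1$ critical points in $\mathbb H$. A point of $\ell$ has one real preimage and $d-1$ preimages in $\mathbb H$, so a point just above $\ell$ has $d$ preimages in $\mathbb H$. It follows that the proper map $f:f^{-1}(D)\to D$ has degree $d$ and has $d-1$ critical points. The components of $f^{-1}(D)$ correspond to components of $P^{-1}(D)$, so they are simply connected. By the Riemann–Hurwitz formula there is only one of them.

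The domain $V\subset D$ contains all the critical values. Thus loops in $V$ generate the fundamental group of $D$ minus the critical values, and so $f^{-1}(V)$ is connected too. This set contains $V$ and lies in $\Pi^{-1}(W)$, so it equals $V$. Now (4.2) follows from Lemma 3.2(b).

For large $n$, the disc $\Delta$ meets $V$. In the first alternative of Lemma 3.7 this follows from (C1) and (4.2). In the second, $\Delta$ contains an iterated preimage of $y_*\in V$ by Hurwitz's theorem.

**Step 2: digging a canal.** Choose $y,y'\in\Delta\cap V$ whose images under $\Pi$ are distinct and not in $Z$. Let $\Sigma\subset V$ be a connected compact set containing $y'$, $f(y')$ and the critical values. Enlarge $T$ slightly to a marking $T^+$ of the same type, disjoint from $\Pi(\Sigma)$, with $T\subset\operatorname{int}T^+$.

Let $\Lambda^+$ be the component of $\Pi^{-1}(\operatorname{int}T^+)$ containing $x$. It is a covering space of $\operatorname{int}T^+$, so it contains a point $x'$ with $\Pi(x')\notin T$. By (4.2), $x'\in V$.

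Apply Lemma 3.3 with $Z'=Z\cup\{\Pi(y')\}$ to move $x'$ to $y$, and replace $T$ by $h(T^+)$. The lakes only grow. The connected set $H(\Lambda^+)$ lies in a lake and contains both $x$ and $y$. We add to our fixed properties the requirement that a path from $x$ to $y$ in this lake lies in $\Lambda$.

The set $H(\Sigma)$ contains $y'$, $f(y')$ and the critical values, and it lies over the complement of the new marking. So it lies in the new sea. We rename it $\Sigma$.

**Step 3: making an orbit from $\Delta$ leave the domain.** Take a small closed half-disc $S'\subset\overline{\mathbb A}$, based on $(\mathbb R/\mathbb Z)\times\{0\}$ and disjoint from $T\cup\Pi(\Sigma)$. By Lemma 3.2(b), the sea contains a point over $\operatorname{int}S'$. Apply Lemma 3.3 with $Z'=Z$ to move this point to $y'$, obtaining new maps $h$ and $H$. Then $S:=h(S')$ is disjoint from $T\cup\Pi(H(\Sigma))$, and $\Pi(y')\in\operatorname{int}S$.

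Let $\widetilde S\subset\overline{\mathbb H}$ be a lift of $S$. For $j\ge j_0$, where $j_0$ is large, let $S_j\subset\overline K$ correspond to $\lambda^j\widetilde S$ in the chart at $a$. These are disjoint closed Jordan discs that shrink to $a$. Each meets $\partial K$ in a segment of $\ell$, and $f(S_j)=S_{j+1}$.

Remove all the $S_j$ from both $K$ and $D$, and restrict $\varphi$ and $f$. The new domains are Jordan domains, and (4.1) still holds.

To check (M2), let $\sigma$ be a conformal map of $\mathbb H\setminus\bigcup_{j\in\mathbb Z}\lambda^j\widetilde S$ onto $\mathbb H$ that fixes $0$ and $\infty$. It conjugates multiplication by $\lambda$ to multiplication by some $\lambda'\in(0,1)$. Comparing the moduli of the quotient annuli gives $\lambda'\le\lambda$. So $\sigma\circ\kappa$ is a chart as in (M2).

The new basin is $B\setminus\Pi^{-1}(S)$, and $\sigma$ induces a homeomorphism $\mathbb A\setminus S\to\mathbb A$. We use it to transport the marking. The lakes are unchanged, and all the fixed properties survive if $j_0$ is large. The connected set $H(\Sigma)$ contains the critical values as well as $H(y')$ and its image, so the critical values still lie in the sea.

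The orbit of $y$ stays in the new domain $K$, but that of $y'$ does not. Let $N\ge1$ now be minimal with $f^N(\Delta)\not\subset K$. The domain $f^N(\Delta)$ meets $K$, so it contains a point $u\in\partial K\setminus\{a\}$.

**Step 4: moving the fixed point.** Since $\overline L\subset\Omega$, we can choose $\tilde R\ge R+1$ so that the line $\tilde\ell=\{\operatorname{Im}z=-\tilde R\}$ meets $\Omega$ and lies below $\overline D$. Join $a$ to $\tilde\ell$ by a simple polygonal arc $\gamma\subset\Omega$ that avoids $\overline L$ and the critical values of $P$. Apart from its endpoints, we take $\gamma$ to lie strictly between $\ell$ and $\tilde\ell$.

Choose a small closed disc $\Delta'\subset\Delta$ around a preimage of $u$ under $f^N$, such that $f^N(\Delta')\cap\gamma=\emptyset$. Then
$$
\begin{gathered}
f^j(\Delta')\subset K\ \text{ for } j<N,\qquad a\notin f^N(\Delta'),\\
f^N(\operatorname{int}\Delta')\text{ meets both }K\text{ and }\mathbb C\setminus\overline K.
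\end{gathered}\tag{4.3}
$$

Add to both $K$ and $D$ a lobe at $a$ that lies within $1/n$ of $\gamma$ and above $\tilde\ell$, and whose closure meets $\tilde\ell$ in a segment. The branch of $P^{-1}$ taking $a$ to $\varphi(a)$ extends univalently to a neighbourhood of $\gamma$. Near $a$ it takes $D$ to $G$, and it maps $\gamma\setminus\{a\}$ outside $\overline G$. So it takes the new lobe to a lobe for $G$, which we add.

The set $f(\partial K)$ meets $\gamma$ only at $a$, and near $a$ it coincides with $\partial D$. Hence (4.1) is preserved for large $n$. Apply Lemma 3.4, with $\alpha$ a small arc around $a$ and $a_n$ the midpoint of the segment on $\tilde\ell$. The critical values do not change. For large $n$ they lie in the sea, and (4.3) and the fixed properties persist.

**Step 5: separating $\partial K$ from $\partial D$.** Now $D$ lies above $\tilde\ell$, and near $a$ both $K$ and $D$ coincide with the half-plane above $\tilde\ell$. By reflection, $f$ is holomorphic near $a$, with $f'(a)=\lambda$. Choose a short segment $\beta_0\subset\tilde\ell$, centred at $a$ and disjoint from $f^N(\Delta')$, on which $0<f'<1$. Choose segments $I$ and $I_1$ centred at $a$ with
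$$
f(I)\subset\operatorname{int}I_1,\qquad I_1\subset\operatorname{int}I,\qquad I\subset\operatorname{int}f(\beta_0).
$$

Push $\partial K\setminus I$ slightly into $K$. This gives Jordan domains $K_n\subset K$ with $\overline{K_n}\cap\partial K=I$, whose boundaries converge uniformly to $\partial K$ as parametrised curves. Let $\theta_n:K_n\to K$ be the conformal map fixing $a$ and a given interior point. By Radó's theorem [Pom92, Theorem 2.11], $\theta_n-\mathrm{id}\to0$ uniformly. By reflection, the convergence also holds near $I_1$. So the models $f\circ\theta_n$ converge to $f$, and they have the same critical values.

Fix a large $n$ and put $\beta:=\theta_n^{-1}(\beta_0)$. The new model satisfies (4.1), (4.3) and Definition 3.5(c) for $\tilde\ell$, and $\overline K\subset D\cup I$. The arc $\beta$ contains $I$ in its interior, and it is disjoint from $f^N(\Delta')$ and $\overline{\mathbb D}_{R-1}$. By (4.1),
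$$
f(\partial K\setminus\operatorname{int}\beta)\cap(D\cup I)=\emptyset.\tag{4.4}
$$

**Step 6: enlarging the domain.** The set $D\setminus\overline K$ is a Jordan domain. Join the endpoints of $\beta$ by a crosscut of it that runs close to $(\beta\cup\partial D)\setminus I$. Together with $\beta$, this crosscut bounds a Jordan domain $E$ with
$$
K\cup\overline{\mathbb D}_{R-1}\subset E,\qquad\overline E\subset D\cup I\subset\Omega,\qquad\partial E\cap\partial K=\beta.
$$

Let $\tilde\varphi:E\to\mathbb D^+$ be a conformal map taking $\beta$ to $[-1,1]$. Let $G_0$ be the union of $\tilde\varphi(K)$, its mirror image in $\mathbb R$, and $(-1,1)$. The function $g:=f\circ\tilde\varphi^{-1}+i\tilde R$ extends to $\overline{G_0}$ by reflection. It has finitely many critical points, and $g'>0$ on $(-1,1)$.

By (4.4), Lemma 2.2 applies with $X=\overline E+i\tilde R$ and any sufficiently large $\tilde M$ in place of $M$. For (a), the disc $U$ is arbitrary. For (b), note that $f^N(\operatorname{int}\Delta')$ meets $\partial K\setminus\beta\subset E$, by (4.3). So we can choose $U$ with $\overline U\subset\mathbb D^+$ and
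$$
\tilde\varphi^{-1}(\overline U)\subset f^N(\operatorname{int}\Delta').\tag{4.5}
$$

Let $P_n$ be the resulting polynomials, and put $\tilde f_n:=(P_n-i\tilde R)\circ\tilde\varphi$ on $\overline E$. These maps converge to $f$ locally uniformly on $K$, uniformly on $I$ and, after reflection, near $I_1$. For large $n$ they therefore satisfy Definition 3.5(a)–(c), with the line $\tilde\ell$ and the disc $\tilde\Omega=\mathbb D(-i\tilde R,\tilde M)$. They converge to $f$ as models.

All the critical values of $f$ lie in its sea. By Lemma 2.2(c), for large $n$ each critical value of $\tilde f_n$ lies either in the sea of $\tilde f_n$ or outside $\overline E$. So $\tilde f:=\tilde f_n$ is a standard model on $\tilde K:=E$ that has all the fixed properties. This proves (a).

For (b), the fixed properties include the path from $x$ to $\Delta$ found in Step 2. For large $n$, (4.5) also holds with $\tilde f$ in place of $f$. By Lemma 2.2(d), $\Delta$ then covers $\overline E\supset\overline{\mathbb D}_{R-1}$ under $\tilde f$. ∎

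## 5. Construction of the entire functions

Fix one of the two types of marking. We construct standard models $f_k$ with $R_k\ge k+2$, and an increasing sequence of finite lists of stable properties. Once a property is on the list, every later model has it.

To *record* a feature of $f_k$ that persists under small locally uniform perturbations, we add a property (S1) with $g=f_k$. We choose the compact set and $\varepsilon$ so that even the non-strict inequality $|f-f_k|\le\varepsilon$ implies the feature. Recorded features thus pass to the limit.

Let $f_0$ be the model of Example 3.6 with a marking of the chosen type, and let $z_0\in\Lambda_0$. Start the list with (S4) and "$z_0\in\Lambda$", and record that $f_0$ is non-constant and has a critical point. For annulus type, take $z_0$ in a lake that is mapped into itself. Choose a connected compact subset of this lake whose interior contains $z_0$ and $f_0(z_0)$. Require this set to lie in $\Lambda$, and record that it contains the image of $z_0$.

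Call a point *rational* if it lies in $\mathbb Q+i\mathbb Q$, and a disc *rational* if its centre and radius are. Let $(x_k,\Delta_k)$ be a sequence in which every pair of a rational point and a rational disc occurs infinitely often. Write $\frac12\Delta$ for the closed concentric disc with half the radius of $\Delta$.

Given $f_k$, we obtain $f_{k+1}$ as follows.

- If $x_k\in\Lambda_k$, $\overline{\Delta_k}\subset K_k$ and $\Delta_k\not\subset\Lambda_k$, apply Proposition 4.1(b). Require a path in $\Lambda_{k+1}$ from $x_k$ to $\Delta_k$ to lie in $\Lambda$. Record that $\Delta_k$ covers $\overline{\mathbb D}_{k+1}$.
- Otherwise, apply Proposition 4.1(a). If $\Delta_k\subset\Lambda_k$, first add "$\frac12\Delta_k\subset\Lambda$" to the list.

In either case, we then add the following properties of $f_{k+1}$.

1. $|f-f_{k+1}|<2^{-k}$ on $\overline{\mathbb D}_{k+1}$.
2. $\sup_{j\ge j_k}\operatorname{Im}f^j(z_0)<-k$, for a suitable $j_k$. Such a $j_k$ exists because the orbit of $z_0$ under $f_{k+1}$ converges to a point with imaginary part $-R_{k+1}$.
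3. If $x_k\in\Lambda_{k+1}$, then Lemma 3.2(c) gives a connected compact subset of $\Lambda_{k+1}$ whose interior contains an iterate of $x_k$ and an iterate of $z_0$. We require it to lie in $\Lambda$, and record that it contains these iterates.
4. $C_k\subset\Lambda$, where $C_k\subset\Lambda_{k+1}$ is a compact neighbourhood of all the sets so far required to lie in $\Lambda$.

By property 1, the models $f_k$ converge locally uniformly in $\mathbb C$ to an entire function $f$. It is non-constant and has a critical point, so it is not affine. By property 4, the set $\mathcal U:=\bigcup_kC_k$ is open, and
$$
\text{every compact subset of }\mathcal U\text{ lies in }\Lambda_k\text{ for all large }k.\tag{5.1}
$$

**Lemma 5.1.** *The function $f$ is transcendental and $F(f)=\mathcal U$. Every Fatou component $U$ lies in the grand orbit of the component containing $z_0$. Moreover, $\partial U=J(f)$, the map $f|_U$ is univalent, and $f^n\to\infty$ on $U$.*

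*Proof.* The model $f_k$ has no periodic points in $\Lambda_k$, since orbits there tend to a point of $\partial K_k$. By (5.1) and Hurwitz's theorem, $f$ has none in $\mathcal U$. Periodic points are dense in $J(f)$ [Ber93, Mil06], so $\mathcal U\subset F(f)$.

Let $w\notin\mathcal U$, and let $\Delta$ be any rational disc with $w\in\frac12\Delta$. Let $x\in\mathcal U$ be rational. There are arbitrarily large $k$ with $(x_k,\Delta_k)=(x,\Delta)$, $x\in\Lambda_k$ and $\overline\Delta\subset K_k$. For these $k$ we have $\Delta\not\subset\Lambda_k$, as otherwise $w\in\mathcal U$. Hence a path in $\mathcal U$ joins $x$ to $\Delta$, and the forward images of $\Delta$ under $f$ contain arbitrarily large discs around $0$.

The second fact shows that $\Delta$ meets $J(f)$. As $\Delta$ can be arbitrarily small, $w\in J(f)$, and so $F(f)=\mathcal U$. The first fact shows that $w$ lies in the closure of the component of $\mathcal U$ containing $x$. Thus every Fatou component has boundary $J(f)$.

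By (5.1), a connected compact subset of a Fatou component lies in a single lake of $f_k$ for large $k$. By Lemma 3.2(d) and Hurwitz's theorem, $f$ is univalent on each Fatou component. In particular $f$ is transcendental, since a polynomial of degree at least two is not univalent on its basin of infinity.

Finally, property 3 places every Fatou component in the grand orbit of the one containing $z_0$, and property 2 gives $f^j(z_0)\to\infty$. ∎

*Proof of Theorem 1.1.* Use markings of disc type. By Lemma 5.1, it remains to show that no Fatou component is periodic. Suppose that $z$ and $f^p(z)$ lie in one component, where $p\ge1$. Take a connected compact subset of this component that has both points in its interior. For large $k$, this set lies in a lake of $f_k$ and contains $z$ and $f_k^p(z)$. This contradicts Lemma 3.2(c). ∎

*Proof of Theorem 1.2.* Use markings of annulus type. By the choice of the first list, the Fatou component $U_0$ containing $z_0$ also contains $f(z_0)$. So it is an invariant Baker domain. By Lemma 5.1, it remains to show that $U_0$ is hyperbolic.

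The functions $\kappa_k/|\kappa_k(z_0)|$ take values in $\mathbb H$. They are defined and injective on each compact subset of $U_0$ for large $k$. Along a subsequence, they converge to a holomorphic function $\kappa$ on $U_0$, and $\lambda_k\to\lambda\in[0,1/2]$. Then $|\kappa(z_0)|=1$ and $\kappa\circ f=\lambda\kappa$, so $\kappa$ is not constant. Hence $\kappa$ is univalent, $\kappa(U_0)\subset\mathbb H$ and $\lambda>0$.

Thus $\kappa$ embeds $U_0/f$ as an essential subannulus of $\mathbb H/(z\sim\lambda z)$. The latter has finite modulus, so $U_0$ is hyperbolic. ∎

*Proof of Corollary 1.3.* There are no buried points because $J(f)$ is the boundary of a Fatou component. Each iterate $f^p$ is univalent on every Fatou component, while by Picard's theorem it takes all values, with at most one exception, infinitely often. So the preimage under $f^p$ of any Fatou component meets infinitely many components. In particular, no component is completely invariant under $f^p$.

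Every Fatou component is unbounded, since its boundary is. Given a Jordan curve in one component, any other component therefore lies outside the curve, and so does its boundary $J(f)$. Hence all the components are simply connected, and $J(f)\cup\{\infty\}$ is connected. ∎
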